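# Hide-and-Seek Game with Mobile Items on a Network: The Worst-Case Search Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a hide-and-seek game in which a seeker patrols a network at unit speed to find an invisible item that a hider moves continuously at any speed. This is the princess and monster game of Isaacs. It is also the form that strategic inspection takes when inspectors must travel and commodities can be relocated. We determine the worst-case order of its value. On every network with $m$ arcs and total length $\mu$, the seeker can find the item in expected time $O(\mu\log m/\log\log m)$. Some planar networks of maximum degree four require this time, even when the hider is no faster than the seeker. The upper bound is our main result. It improves by an unbounded factor on the logarithmic guarantee of the discrete hunter and rabbit game, which is optimal in that game. The proof uses ambushes to force the hider to move slowly and almost straight, and then builds a tour that such a hider cannot follow. We also obtain the worst-case order of the number of items that several seekers can detect within a given horizon.

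## 1. Introduction

This article concerns a hide-and-seek game in which both players move. A seeker patrols a network at unit speed, while a hider carries an item along a continuous path, as fast as he likes. Neither sees the other until they meet. Our objective is to determine how long the search can take, in terms of the total length $\mu$ of the network and its number of arcs $m$.

The model adds travel to strategic inspection. Bahamondes and Dahan (2023) solve a game in which an agency inspects warehouses once and illegal commodities stay where they were put. Their solution rests on the fact that the payoff depends only on the players' marginal distributions. In the applications that motivate them, however, patrol units must travel between inspections and commodities can be relocated. Marginals then control the expected number of encounters, but not the probability of at least one. A hider can arrange for a few patrols to meet him many times, so that most patrols miss him.

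This moving version is the princess and monster game, proposed by Isaacs (1965). Exact solutions are known only for very special networks. We therefore ask: *(i) How much search time can the hider's mobility cost on an arbitrary network? (ii) How should the seeker combine patrolling and ambushing to limit that cost?*

### 1.1. Contributions

We show that the largest ratio of search time to total length, over networks with at most $m$ arcs, is of order $\log m/\log\log m$ (Theorem 1). The seeker's guarantee holds for arbitrary topologies, arc lengths and hider speeds. We deduce a tight bound for several seekers and several items (Corollary 1).

The search strategy is built in three steps. First, we rearrange any tour, at a constant factor in length, so that a hider who barely moves gains little from moving (Proposition 3). Second, we add detours that outrun a hider who drifts along a straight line (Proposition 4). Third, we show that every other kind of motion exposes him to ambush (Propositions 5 and 2). A hierarchical network shows that the resulting guarantee is optimal (Proposition 1).

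### 1.2. Related Work

Static hide-and-seek games with several resources or imperfect detection were solved by Gal and Casas (2014), Dziubiński and Roy (2018), and Bahamondes and Dahan (2023). Dahan et al. (2022) study their use in network inspection. An immobile hider on a network can always be found in time $2\mu$ by traversing every arc twice.

For a mobile hider, the circle was solved by Zelikin (1972) and Alpern (1974). Gal (1979) treated parallel arcs and planar regions. Even the interval is difficult (Alpern et al. 2008). For arbitrary networks, Alpern and Asic (1985) bounded the value by $6m$ times the diameter. They also showed that waiting in ambush can help the seeker. See Alpern and Gal (2003) for an account of the field.

The closest quantitative results concern the hunter and rabbit game, which is played in discrete time on the vertices of a graph. Adler et al. (2003) proved that a hunter with a random starting point and a random speed needs time $O(n\log n)$ on $n$ vertices. This is optimal on the cycle against a rabbit that can jump. Babichenko et al. (2014) related this logarithm to Kakeya sets. That strategy can be transferred to networks, where it gives $O(\mu\log m)$. We use its random schedule and its second moment method, and show that continuity of the hider's path removes exactly a factor of order $\log\log m$.

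Three other tools are borrowed. The random partitions are those of Calinescu et al. (2004) and Fakcharoenphol et al. (2004), in the form given by Mendel and Naor (2007). Summing defects in the triangle inequality over scales is an idea familiar from the analyst's traveling salesman problem (Jones 1990). Our lower bound uses the capacity argument of Benjamini et al. (1995).

Section 2 formulates the game. Section 3 states the main result and describes the hard networks. Section 4 constructs the search strategy, and Section 5 concludes. The proofs follow the references.

## 2. Problem Description

A network $Q$ is a finite connected multigraph whose arcs have positive lengths with sum $\mu$. We regard it as a metric space. The seeker S chooses a path $S:[0,\infty)\to Q$ of speed at most one from a given starting point. Simultaneously, the hider H chooses a continuous path $H:[0,\infty)\to Q$. The item is detected at time
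$$\tau=\inf\{t:S(t)=H(t)\}.$$
Both players may randomize. The *search time* $V(Q)$ is the infimum, over mixed strategies of S, of $\sup_H\mathbb E[\tau]$. Both of our bounds are obtained from strategies that guarantee them, so we do not need a minimax theorem for this infinite game.

In the version with multiple resources, S chooses $r_{\mathrm S}$ paths and H chooses $r_{\mathrm H}$ paths, one for each item. The payoff is the expected number of items detected by a horizon $T$.

Logarithms are in base two, and $R(m)=\log m/\log\log m$. The letters $C$ and $c$ denote positive absolute constants that may change from line to line.

## 3. Characterization of the Worst-Case Search Time

### 3.1. Main Result

**Theorem 1.** *There are absolute constants $C_0\ge1$, $c_0>0$ and $m_0$ such that the following holds for every $m\ge m_0$.*

*(i) On every network with at most $m$ arcs, and from every starting point, S has a mixed strategy of duration $C_0\mu$ that detects each path of H with probability at least $c_0/R(m)$.*

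*(ii) Some planar network with at most $m$ arcs and maximum degree four has the following property. For every $T\ge\mu$, H has a mixed strategy of speed at most one that each path of S detects by time $T$ with probability at most $C_0T/(\mu R(m))$.*

*Consequently, over networks with at most $m$ arcs,*
$$\sup_Q\frac{V(Q)}{\mu}=\Theta\!\left(\frac{\log m}{\log\log m}\right).$$

**Corollary 1.** *Let $m\ge m_0$, $T\ge C_0\mu$ and $\varphi=\min\{1,\ r_{\mathrm S}T/(\mu R(m))\}$. On every network with at most $m$ arcs, S can detect at least $c\varphi r_{\mathrm H}$ items in expectation. On the network in Theorem 1(ii), H can hold this number to $C_0\varphi r_{\mathrm H}$.*

Thus, detecting a fixed fraction of mobile items in time $O(\mu)$ takes on the order of $\log m/\log\log m$ patrol units in the worst case. One unit suffices for immobile items.

### 3.2. Networks That Are Hard to Search

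Fix $k\ge5$, and let $N_i=k^i$, $N=N_k$ and $a_i=N_i/k$. We define *districts* recursively.

- A district of level $0$ is an arc of length $a_0$, called its *stem*. One end is a *hiding place* and the other is its *port*.
- A district of level $i$ has a *hub*, which is a $k\times k$ grid of very short arcs. The bottom of each column is the port of a district of level $i-1$. A stem of length $a_i$ joins the top of the first column to the port of the new district.

Let $Q_k$ be a district of level $k$ whose hubs have total length at most $N$. It is planar, has maximum degree four, and has at most $5k^{k+1}$ arcs. It contains $N$ hiding places, and $N\le\mu\le3N$.

**Proposition 1.** *For every $T\ge\mu$, H has a mixed strategy of speed at most one on $Q_k$ that each path of S detects by time $T$ with probability at most $CT/(k\mu)$.*

The stems make it costly to change districts often. The hider relocates within his district, so a long visit wastes effort on repeated encounters. The hubs spread his traffic and thereby defeat ambushes.

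### 3.3. Preliminary Analysis

We give an informal account of the upper bound. Suppose S follows a tour with a random delay and a random speed. Given one encounter, H can obtain one more, in expectation, at each dyadic time scale $r$. He does so by being, a time $r$ later, at a point about $r$ steps further along the tour. There are about $L=\log m$ scales, which explains the factor $\log m$.

On a network, H must travel to get there. Ambushes limit his speed to about $1/L$, so S is much faster. She can use this advantage to visit nearby parts of the tour in random order. This leaves H only $O(1)$ extra encounters in each group of about $\log L$ scales.

The difficulty is that there are $L/\log L$ such groups, and S can afford only a constant factor in total length. Every change to the tour must therefore be charged to a quantity that telescopes over the scales, or be shared among many scales.

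## 4. Construction of the Search Strategy

### 4.1. Discrete Reduction

Subdividing arcs does not change the game, so we assume that $Q$ has exactly $m$ arcs. Cut each arc of length $\ell$ into $2\lceil\ell m/\mu\rceil$ equal *links*. The resulting network is bipartite and has at most $4m$ links, each of length at most $\mu/(2m)$. Divide time into *rounds* of duration $\mu/m$.

A *site* is a node or an open link. Let $d$ be the distance in the graph that joins each link to its two ends. Let $n=\Theta(m)$ be the least power of two that is at least the number of sites. A *walk* is a sequence of *entries*, each located at a site, with consecutive entries at distance at most one.

For an interval $J$ of rounds, let $A(J)$ be the set of sites that H meets during the corresponding closed time interval. Let $D(J)$ be the number of nodes in $A(J)$, and let $\operatorname{diam}J$ be the diameter of $A(J)$. These sets are connected, and those of adjacent intervals intersect. Hence $\operatorname{diam}J\le2D(J)$, and both quantities are subadditive over adjacent intervals.

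**Lemma 1.** *S can execute any walk $(v_t)$ at one entry per round so that the following holds. Each path of H determines sites $x_t\in A(\{t\})$, and the item is detected if, for some $t$, either $v_t=x_t$, or $v_{t-1}=v_t$ is a node of $A(\{t\})$.*

We use the following parameters, with $n$ sufficiently large. Let $L$ be the power of two with $\log n\le L<2\log n$, and let $\sigma$ be the largest power of eight not exceeding $L^{1/200}$. Set
$$R=\frac{L}{\log L},\qquad h=\lceil L^{1/5}\rceil,\qquad b=\lceil L^{1/2}\rceil,\qquad w=\frac{(\log L)^2}{L}.$$
A *scale* is a power of two between $1$ and $n$.

**Proposition 2.** *There is an absolute constant $C_1$ such that, against every finitely supported distribution of paths of H, some random walk with $C_1n$ entries detects the item with probability at least $c/R$.*

### 4.2. Routing

One walk *contains* another if the entries of the second are identified with distinct entries of the first at the same sites, in any order. The *lag* of two entries is the absolute difference of their positions in the containing walk.

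**Proposition 3.** *Let $\Omega$ be a walk with at most $10n$ entries. There are a random walk $\Omega'$ containing $\Omega$, of expected length at most $Cn$, and numbers $g(x,r)\ge0$ with $\sum_{x,r}g(x,r)\le CnR$, with the following property. For all entries $x,y$ of $\Omega$, all scales $r$, and all $\Delta\ge d(x,y)$,*
$$\mathbb P\big(r/8\le\operatorname{lag}(x,y)\le r\big)\le g(x,r),$$
*unless both $\Delta>r/(L\sigma^3)$ and $x$ lies in an interval of $r$ entries of $\Omega$ with diameter at most $5\sigma^3\Delta$.*

The exception concerns a hider who drifts through a place where the tour lingers. To remove it, consider scales $u\ge u_0=2\sigma L^4$, and put
$$\kappa_u=\sigma^5u/L,\qquad \ell_u=\sigma^7u/L.$$
An entry is *stalled at scale $u$* if it lies in an interval of $u/\sigma$ entries with diameter at most $\kappa_u$. A *$u$-chain* is a sequence of $2^h$ sites $z_i$ such that

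- $\sum_i d(z_i,z_{i+1})\le2^huL^{-9/10}$, and
- some 1-Lipschitz function takes values on the $z_i$ that are pairwise at least $\ell_u$ apart.

**Proposition 4.** *Let $\Omega_0$ be a walk with at most $5n$ entries. There are a walk $\Omega$ with at most $10n$ entries that contains $\Omega_0$, and sets of sites $Z_u$ for the scales $u\ge u_0$, such that:*

*(i) $Z_u$ contains no $u$-chain;*

*(ii) for at most $CnR$ pairs $(x,u)$, the entry $x$ of $\Omega_0$ is stalled at scale $u$ in $\Omega$ and is located outside $Z_u$.*

### 4.3. Ambushing

Fix an interval $W$ of $n$ rounds. Its dyadic subintervals are called *windows*. A window of length $2^{ib}$, with $i\ge1$, is a *period*.

Let $P$ be a period and $\rho=|P|/2^b$. For windows $J\subseteq P$ of length at least $\rho$, define $\chi(J)=D(J)$ if $|J|=\rho$. Otherwise, if $J'$ and $J''$ are the halves of $J$, define
$$\chi(J)=\max\big\{D(J),\ \min\{|J|,\ \chi(J')+\chi(J'')\}\big\}.$$
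This counts the opportunities for ambush that H offers, discounting rapid repetitions. The period is *exposed* if $\chi(P)\ge w|P|$.

Write $u'=8\sigma^{12}2^hu$. A scale $u\ge u_0$ is *admissible for $P$* if $\rho\le u$ and $u'\le|P|$. A window $J$ of length $u$ is *critical* if

- $\operatorname{diam}J>\sigma u/L$, or
- $\operatorname{diam}J>u/(L\sigma^4)$ and $A(J)$ meets $Z_u$.

**Proposition 5.** *Suppose that no $Z_u$ contains a $u$-chain. If a period $P$ is not exposed, then its critical windows of all admissible lengths have total length at most $C|P|b/\log L$.*

The strategy can now be summarized. S starts from a tour that lingers where H is likely to be, and applies Propositions 4 and 3 in that order. She follows the result with a random delay and a random speed. If H is usually in many exposed periods, she also stops for random ambushes of various durations.

## 5. Conclusion

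We showed that the mobility of the hider increases the worst-case search time on a network by a factor of order $\log m/\log\log m$. The same factor governs the number of items that a team of seekers can detect.

Several questions remain. Our constants are very large. The seeker's strategy is obtained through the minimax theorem, and we do not give an efficient algorithm for computing it. Finally, the upper bound assumes perfect detection. It would be useful to incorporate the location-specific detection rates of Bahamondes and Dahan (2023).

# Proofs of Statements

## EC.1. Proofs of Section 3

We first define a stationary Markov process $X$ on the hiding places of $Q_k$. It starts uniformly. For each $i=1,\dots,k$, an independent Poisson clock rings at rate $1/N_i$. When it rings, $X$ is resampled uniformly in its current district of level $i$.

Let $\Lambda_i=\sum_{j>i}1/N_j$, so that $\Lambda_i\le2/k^{i+1}\le1/N_i$. Conditioning on the highest clock that rings gives the transition probabilities
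$$p_t(x,y)=\sum_{i=0}^k\frac{\psi_i(t)}{N_i}\mathbf 1[x\sim_i y],\qquad \psi_0(t)=e^{-\Lambda_0t},\quad\psi_i(t)=(1-e^{-t/N_i})e^{-\Lambda_it}.$$
Here $x\sim_i y$ means that $x$ and $y$ lie in the same district of level $i$.

Fix a path $S$, and let $F$ be the closed set of times in $[0,T]$ at which it is at a hiding place. For a finite measure $\nu$ on $F$ with total mass $|\nu|$, put
$$\mathcal E_i(\nu)=\sum_{j=0}^i\iint\frac{\psi_j(|s-t|)}{N_j}\mathbf 1[S(s)\sim_jS(t)]\,d\nu(s)\,d\nu(t).$$
The kernel is nonnegative, so $\mathcal E_i$ is superadditive in $\nu$.

**Lemma EC.1.** *Let $B_i=10^{-6}(i+60)^3/k^2$. If $\nu$ is carried by an interval of length $\theta$, then $\mathcal E_i(\nu)\ge B_i|\nu|^2/(\theta+a_i)$ for $0\le i\le k$.*

*Proof.* We use induction on $i$, and repeatedly the Cauchy–Schwarz inequality $\sum m_l^2/\theta_l\ge(\sum m_l)^2/\sum\theta_l$.

At each level we may assume that $\nu$ concerns a single district of level $i$. Indeed, split the times of $F$ in the interval into maximal runs within one such district. Consecutive runs are at least $a_i$ apart, so their lengths satisfy $\sum(\theta_l+a_i)\le\theta+a_i$.

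For $i=0$, split the interval into at most $k(\theta+a_0)$ parts of length at most $1/k$. The kernel is at least $1/e$ on each part, and $B_0\le1/(ek)$.

For $i\ge1$, let $z=i+60$ and $\lambda=za_i/40$. Then $B_i/B_{i-1}\le1+4/z$ and $3\lambda\le N_i$. Split the interval into parts of length $3\lambda$ and a remainder of length $\theta'<3\lambda$. Since $a_{i-1}\le a_i/2$,
$$\frac{\theta'+a_i}{\theta'+a_{i-1}}\ge1+\frac1{0.15z+1}\ge1+\frac4z .$$
By induction, a remainder of mass $m'$ contributes at least $B_im'^2/(\theta'+a_i)$.

Now split a full part into thirds, of masses $m_1,m_2,m_3$. For $\lambda\le t\le3\lambda$ we have $\psi_i(t)/N_i\ge\lambda/(6N_i^2)$. Let $\alpha=B_{i-1}/(\lambda+a_{i-1})$ and $\gamma=60/z\le1$. Then $\gamma\alpha\le\lambda/(6N_i^2)$, because
$$\frac{60B_i}{z}\le\frac{z^2}{9600k^2}=\frac{\lambda^2}{6N_i^2}.$$
The part therefore contributes at least
$$\alpha\big(m_1^2+m_2^2+m_3^2+2\gamma m_1m_3\big)\ge\alpha\Big(\frac{1+\gamma}2(m_1+m_3)^2+m_2^2\Big)\ge\frac\alpha3\Big(1+\frac\gamma2\Big)(m_1+m_2+m_3)^2.$$
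Since $a_{i-1}/\lambda\le20/z$ and $1+30/z\ge(1+4/z)(1+20/z)$, this is at least $B_i(m_1+m_2+m_3)^2/(3\lambda)$. Summing over the parts completes the induction. ∎

*Proof of Proposition 1.* **Meetings with $X$.** Let $\nu$ be the law of the first time $t\in F$ at which $X_t=S(t)$, so that $|\nu|$ is the probability that such a time exists. By the strong Markov property, for $t\in F$,
$$\frac1N=\int_{[0,t]}p_{t-s}(S(s),S(t))\,d\nu(s).$$
Integrating against $\nu$ and using symmetry gives $\mathcal E_k(\nu)\le2|\nu|/N$. Since $B_k\ge10^{-6}k$ and $a_k\le T$, Lemma EC.1 yields $|\nu|\le CT/(kN)$.

**A continuous hider.** Each jump of $X$ creates a *trip* along a simple path between the two hiding places. In the hub of the smallest district containing both, a trip from subdistrict $j$ to subdistrict $j'$ goes up column $j$, along row $j$, and down column $j'$. It crosses every other hub on a fixed simple path.

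Trips entering or leaving a given district of level $i$ are created at rate at most $2(N_i/N)\Lambda_i\le4/(kN)$. A point of a stem is used only by the trips entering or leaving its district. A point of a hub is used only by trips entering or leaving one of three districts: that of the hub, and those indexed by the row and column of the point. Thus trips through any given point are created at rate at most $12/(kN)$.

Let $H^0$ perform the trips at unit speed, in order of creation, each as early as possible. When no trip is in progress, $H^0(t)=X_t$. The hider plays $H(t)=H^0(t+U)$, where $U$ is independent and uniform on $[0,T]$. By stationarity of $X$, detection outside trips has probability at most $CT/(kN)$.

Consider a trip that starts at time $s_0$ on a route $\gamma$ parametrized by length. It meets S at time $t$ only if $U=s_0-t+\gamma^{-1}(S(t))$. This function of $t$ is 2-Lipschitz while S stays inside an arc of $\gamma$, and is a reflection on the times she spends at a given node. Hence the meeting probability is at most $2/T$ times the time that S spends on $\gamma$ in $[0,T]$. Summing over the trips created by time $2T$ gives at most $48T/(kN)$. Finally, $\mu\le3N$. ∎

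*Proof of Theorem 1.* There are finitely many walks with $C_1n$ entries, so the paths of H produce finitely many patterns of detection. By Proposition 2 and the minimax theorem for finite games, a single random walk detects every path with probability at least $c/R$. Reaching its first entry takes time at most $\mu$, and executing it takes time $O(\mu)$. Since $R=\Theta(R(m))$, this proves (i). Independent repetition gives $V(Q)\le C\mu R(m)$.

For (ii), apply Proposition 1 with the largest $k$ satisfying $5k^{k+1}\le m$, for which $k\ge cR(m)$. Taking $T=\mu R(m)/(2C_0)$ gives $V(Q_k)\ge T/2$. ∎

*Proof of Corollary 1.* Let every seeker repeat the strategy of Theorem 1(i) independently. Each item is missed with probability at most $(1-c_0/R(m))^{r_{\mathrm S}\lfloor T/(C_0\mu)\rfloor}\le1-c\varphi$. Conversely, let every item follow the strategy of Theorem 1(ii), and take a union bound over the seekers. ∎

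## EC.2. Proofs of Section 4

*Proof of Lemma 1.* Let $f:Q\to[0,1]$ be affine on each link, and equal to $0$ and $1$ on the two classes of the bipartition. In the first half of round $t$, S moves to $v_t$ if it is a node, and to the end of $v_t$ with $f=0$ if it is a link. This requires crossing at most one link. In the second half, she waits at the node or crosses the link at constant speed.

Parametrize the second half by $s\in[0,1]$. By the intermediate value theorem, $f(H(s))=s$ for some $s$. Let $x_t$ be the site containing this point $H(s)$. If $v_t=x_t$, the players meet there. If $v_{t-1}=v_t$ is a node, S spends the whole of round $t$ at that node. ∎

### Rearranging a walk

We use the following result (Mendel and Naor 2007, Lemma 3.1). For every finite metric space and every $\delta'>0$, there is a random partition into sets of diameter at most $\delta'$ such that, for $0<t\le\delta'/8$, the closed ball $B(x,t)$ lies in one set with probability at least $\big(|B(x,\delta'/8)|/|B(x,\delta')|\big)^{16t/\delta'}$. In particular, if $d(x,y)\le\delta'/8$, then
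$$\mathbb P(x\text{ and }y\text{ are separated})\le\frac{16\,d(x,y)}{\delta'}\ln\frac{|B(x,\delta')|}{|B(x,\delta'/8)|}.\tag{EC.1}$$

**Lemma EC.2.** *Let $q$ be a power of two and $\delta=L^3q$. Let $p_0,\dots,p_k$ be sites with $k\le L^5$ and $d_l=d(p_l,p_{l+1})\le q$. Define their* excess *as $\eta=\sum_l d_l-d(p_0,p_k)$. There is a random partition of $\{0,\dots,k-1\}$ into* clusters *$\Gamma$, each with an integer width $\delta(\Gamma)\in[\delta/\sigma,4\delta]$ that bounds the diameter of its sites, such that:*

*(a) indices $l$ and $l'$ are separated with probability at most $C\sigma(\log L)\,d(p_l,p_{l'})/\delta$;*

*(b) $\mathbb E\sum_\Gamma\delta(\Gamma)(\operatorname{run}(\Gamma)-1)\le C\eta$, where $\operatorname{run}(\Gamma)$ is the number of maximal intervals of indices in $\Gamma$.*

*Proof.* Let $f_l=d(p_0,p_l)$ and $e_l=d_l-(f_{l+1}-f_l)\ge0$. Then $\sum e_l=\eta$. A step on which $f$ decreases has $e_l$ at least twice the decrease, so the total descent of $f$ is at most $\eta/2$.

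Group the indices into *slabs* according to $f_l$, using a uniformly shifted grid of mesh $\delta$. Call a slab *wide* if its sites have diameter greater than $4\delta$. Every other nonempty slab is a cluster of width $4\delta$.

Independently, choose $i$ uniformly in $\{1,\dots,\log_8\sigma\}$ and let $\delta'=\delta/8^i$. Subdivide the wide slabs according to the partition in (EC.1), applied to the sites $p_0,\dots,p_k$. These clusters have width $\delta'$. Property (a) follows from (EC.1) when $d(p_l,p_{l'})\le\delta/(8\sigma)$, and is trivial otherwise.

For (b), note that each step changes the slab by at most one. The number of slab runs therefore exceeds the number of nonempty slabs by at most twice the number of downward changes. This excess has expectation at most $\eta/\delta$, so it contributes at most $4\eta$.

It remains to count the separations of consecutive indices inside wide slabs. Averaging (EC.1) over $i$ makes the logarithms telescope. Hence the expectation of $\delta'\,\mathbf 1[l\text{ and }l+1\text{ are separated}]$, for this partition, is at most
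$$16\,d_l\,\frac{\ln(k+1)}{\log_8\sigma}\le Cd_l.$$
It thus suffices to show, for every shift, that $\sum d_l\le8\eta$ over the indices in wide slabs.

Take two indices of a wide slab whose sites are more than $4\delta$ apart. If all indices between them lie in that slab or its two neighbors, their $e_l$ sum to more than $3\delta$. Otherwise, $f$ descends by at least $\delta/2$ on steps starting in these three slabs. In both cases the three slabs carry $\sum e_l\ge\delta$. So there are at most $3\eta/\delta$ wide slabs.

A rising step that starts in a slab $[y,y+\delta)$ stays within $[y,y+2\delta)$. Each level is crossed upward at most once more than downward. The total rise on steps starting in wide slabs is therefore at most $2\delta\cdot3\eta/\delta+2\cdot\eta/2=7\eta$. Adding $\sum e_l=\eta$ proves the claim. ∎

*Proof of Proposition 3.* **Construction.** Write $\Omega=(v_0,\dots,v_{M_0-1})$ and set $v_{M_0}=v_{M_0-1}$. An interval of entries $[a,a')$ has *endpoints* $v_a$ and $v_{a'}$, and its *chord* is their distance. Let $q_j=\sigma^j$ and $\delta_j=L^3q_j$. The *grid of level $j$* consists of the multiples of $q_j$ below $M_0$, together with $M_0$.

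We build nested partitions of $\Omega$ into intervals called *pieces*. A piece of level $j$ is a union of intervals of the grid of level $j$. It has at most $L\delta_j$ entries, and diameter at most $5\delta_j$ including its endpoints. At the first level with $\delta_j\ge M_0$, the whole walk is one piece. There are $O(R)$ levels.

To split a piece $\pi$ of level $j+1$, apply Lemma EC.2 to the sites at its grid points of level $j$, with $q=q_j$. Each grid interval joins the cluster of its left end. Cut each run of a cluster into as few pieces as possible, each with at most $L\delta_j$ entries. The pieces of a cluster $\Gamma$ together have diameter at most $\delta(\Gamma)+2q_j\le\min\{2\delta(\Gamma),5\delta_j\}$.

A cluster with only one piece is left in place. If it has $t\ge2$ pieces, we replace its first piece by all $t$ pieces in uniformly random order. Each is preceded by a connecting path, and a last connecting path leads to the original right endpoint. We replace each of the other $t-1$ pieces, at its original position, by a connecting path between its endpoints.

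All these paths are padded to exactly $2\delta(\Gamma)$ steps, so at most $8(t-1)\delta(\Gamma)$ steps are added. We then proceed inside each piece, down to level $0$, and obtain $\Omega'$. The final length of a piece depends on the partitions, but not on the random orders.

**Length.** By Lemma EC.2(b), splitting $\pi$ adds at most $C\eta(\pi)+C|\pi|/L$ steps in expectation, where $\eta(\pi)$ is its excess and $|\pi|$ its number of entries.

Let $\Lambda(q)\le M_0$ be the length of the polygon through the sites at the grid points of spacing $q$. It is nonincreasing along powers of two. Summing over the pieces of level $j+1$,
$$\sum_\pi\eta(\pi)=\Lambda(q_j)-\sum_\pi\operatorname{chord}(\pi).$$
Move each interior vertex of the polygon of spacing $L\delta_{j+1}$ to the start of the piece that contains it. Each move changes the length by at most $10\delta_{j+1}$, and the resulting polygon is no longer than the sum of the chords. Hence
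$$\sum_\pi\eta(\pi)\le\Lambda(q_j)-\Lambda(L^4q_{j+1})+10M_0/L.$$
We have $L^4q_{j+1}\le q_{j+k_0}$ for an absolute constant $k_0$. The sum over $j$ therefore telescopes to $O(M_0)$, and $\Omega'$ has expected length at most $Cn$.

**Lags.** Set $g(x,r)=1$ for $r\le L^4$, which involves $O(\log L)$ scales. Let $r>L^4$. Let $j^*$ be the least level with $\delta_{j^*}\ge\sigma^2\Delta$, or the top level if there is none. We split the event $r/8\le\operatorname{lag}(x,y)\le r$ into three cases, and define $g(x,r)$ as the sum of the resulting bounds. None of these bounds depends on $y$ or $\Delta$.

*Case 1: at some level $j\ge j^*$, the entries $x$ and $y$ have the same parent piece but different clusters.* By Lemma EC.2(a), this has probability at most
$$\sum_{j\ge j^*}\frac{C\sigma(\log L)(\Delta+2q_j)}{\delta_j}\le\frac{C\log L}{\sigma}.$$
Summed over $x$ and $r$, this is $O(nR)$.

*Case 2: at some level $j$, they lie in different pieces of one cluster.* Condition on all the partitions. Call the final version of a piece, together with its preceding connecting path, a *segment*. Let $Z$ be the total length of the segments strictly between those of $x$ and $y$. Then either $r/24\le Z\le r$, or $x$ is within $r$ steps of an end of a segment of level $j$ with length at least $r/24$.

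A segment of length $s$ gives rise to $O(s)$ pairs $(x,r)$ of the second kind. The expected number of such pairs is therefore $O(n)$ per level.

For the first kind, generate the random order by independent uniform numbers in $[0,1]$. The gap $\theta$ between the numbers of the two segments has density $2(1-\theta)$. Given $\theta$, each other segment lies between them independently with probability $\theta$.

Let $Z_x(\theta)$ be the total length obtained by including each segment of the cluster, other than that of $x$, independently with probability $\theta$. The segment of $y$ is omitted from this sum with probability $1-\theta$. Therefore
$$\mathbb P(r/24\le Z\le r)\le2\int_0^1\mathbb P\big(r/24\le Z_x(\theta)\le r\big)\,d\theta.$$
The right side does not depend on $y$, and its sum over $r$ is $O(1)$. Summing over the $O(R)$ levels, Case 2 contributes $O(nR)$.

*Case 3: they lie in the same piece $\pi$ of level $j^*$.* Let $s$ be its final length, so that $r\le8s$.

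Suppose $|\pi|\ge r$. Then $j^*\ge1$, since $r>L\delta_0$, and so $\delta_{j^*}<\sigma^3\Delta$. It follows that $r<L\sigma^3\Delta$ and that $\pi$ has diameter at most $5\sigma^3\Delta$. This is the stated exception.

Otherwise $|\pi|<r\le8s$. We bound the probability by the expected number of levels at which the piece containing $x$ satisfies these inequalities. Each piece accounts for at most $|\pi|(1+\log(8s/|\pi|))\le Cs$ pairs $(x,r)$. This contributes $O(n)$ per level in expectation, and $O(nR)$ in total. ∎

### Adding detours

*Proof of Proposition 4.* **Construction.** Starting from $\Omega_0$, we perform one *stage* for each scale $u\ge u_0$, in increasing order. Some entries will be temporarily *frozen*.

At the start of stage $u$, cut the current walk into *cells* of $u/(2\sigma)$ entries, ignoring a shorter remainder. A cell is *available* if it has diameter at most $\kappa_u$, contains no frozen entry, and has not been moved in this stage.

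Suppose that some $u$-chain has all its sites within distance $\kappa_u$ of available cells. Choose one such cell for each site. These cells are distinct, because $\ell_u>4\kappa_u$. Replace each of them by a shortest connecting path. At the position of the first one, insert a closed *detour* that traverses the chosen cells in order, joined by shortest paths. Freeze the entries of the detour for this stage and the next $h$ stages.

Repeat this operation as long as possible. Then let $Z_u$ be the set of sites within $\kappa_u$ of the cells that remain available. This gives (i). Note that a detour remains an interval of the walk while it is frozen.

**Length.** One operation moves $2^hu/(2\sigma)$ entries and adds $O(2^huL^{-9/10})$ entries. Each entry moves at most once in any $h$ consecutive stages, so the length grows by a factor $1+O(\sigma L^{-9/10})$ over those stages. There are $O(L/h)=O(L^{4/5})$ such groups of stages. Hence the final walk $\Omega$ has at most $10n$ entries. The total number of entries moved, counted with multiplicity, is
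$$M_*=O(nL^{4/5}).$$

**Stalled entries.** Call an entry a *seam* of a stage if, in that stage, it is first or last in a moved cell or is adjacent to such a cell when it is moved. Only seams change neighbors. Let $x$ be an entry of $\Omega_0$ that is stalled at scale $u$, as witnessed by an interval $I$ of $\Omega$.

*Case 1: $I$ contains a seam of a stage $v\ge u$.* A cell moved in stage $v$ creates at most four seams. These account for at most $\sum_{u\le v}8u/\sigma\le16v/\sigma$ pairs $(x,u)$, a constant multiple of the size of the cell. The total is $O(M_*)$.

Outside Case 1, the interval $I$ was already an interval at the start of stage $u$. It contains a whole cell, which has diameter at most $\kappa_u$ and was not moved in that stage. If $I$ contained no frozen entry, this cell remained available, and so $x$ is located in $Z_u$. We may thus assume that $I$ meets a detour made in a stage $v$ with $v<u\le2^hv$.

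*Case 2: $I$ contains an end of the detour.* Each detour accounts for at most $\sum_{u\le2^hv}4u/\sigma\le8\cdot2^hv/\sigma$ pairs. The total is again $O(M_*)$.

*Case 3: $I$ lies inside the detour.* Then $x$ belongs to one of its cells. The scales $u<\sigma^2v$ account for $O(M_*\log L)$ pairs.

Let $u\ge\sigma^2v$. If $I$ meets two cells of the detour, the corresponding sites of the chain are within distance $\kappa_u+4\kappa_v\le5\kappa_u$. By the separation property of the chain, $I$ meets at most
$$1+\frac{5\kappa_u}{\ell_v}\le\frac{6u}{\sigma^2v}$$
cells. Entries of $\Omega_0$ therefore form at most a fraction $3/\sigma^2$ of $I$. A union of intervals can be covered by a subfamily in which each point is used at most twice. So these intervals contain $O(n/\sigma^2)$ entries of $\Omega_0$ for each $u$.

Altogether there are $O(nL^{4/5}\log L+nL/\sigma^2)=O(nR)$ pairs, which proves (ii). ∎

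### Hiders who are not exposed

*Proof of Proposition 5.* Call a window $J\subseteq P$ with $|J|>\rho$ *saturated* if $\chi(J')+\chi(J'')>|J|$. Saturated windows have $\chi(J)\ge|J|$. For the other windows with $|J|>\rho$, subadditivity of $D$ gives $\chi(J)=\chi(J')+\chi(J'')$.

For $\rho\le u\le|P|$, let $\mathcal P_u$ be the partition of $P$ into the maximal saturated windows of length at least $u$ and windows of length $u$. Additivity gives $\sum_{J\in\mathcal P_u}\chi(J)=\chi(P)<w|P|$. Therefore the saturated windows cover at most $w|P|$ rounds, and
$$V_u:=\sum_{J\in\mathcal P_u}\operatorname{diam}J\le2w|P|.$$
Since $\mathcal P_u$ refines $\mathcal P_{2u}$, the sequence $V_u$ is nonincreasing.

Fix an admissible $u$. For $K\in\mathcal P_{u'}$, let $V(K)$ be the sum of $\operatorname{diam}J$ over the members $J\subseteq K$ of $\mathcal P_u$. Discard the windows of length $u$ that

- lie in a saturated window,
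- have diameter greater than $\sigma u/L$, or
- lie in some $K\in\mathcal P_{u'}$ of length $u'$ with $V(K)>\sigma u'/L$.

By Markov's inequality, these have total length at most $C|P|(\log L)^2/\sigma$. Every remaining window belongs to $\mathcal P_u$ and lies in some $K\in\mathcal P_{u'}$ of length $u'$.

Suppose that such a $K$ contains $t\ge1$ remaining critical windows. We claim that
$$tu\le\frac{u'}{\sigma}+2L\sigma^4\big(V(K)-\operatorname{diam}K\big).\tag{EC.2}$$

Assume otherwise. Let $f$ be the distance from one end of a diametral pair in $A(K)$. To each $J\in\mathcal P_u$ in $K$, associate the real interval spanned by $f(A(J))$. It has length at most $\operatorname{diam}J$, and these intervals together cover $[0,\operatorname{diam}K]$. The intervals of the $t$ critical windows therefore cover a set of measure at least
$$\frac{tu}{L\sigma^4}-\big(V(K)-\operatorname{diam}K\big)>\frac{tu}{2L\sigma^4}.$$

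Choose a site of $A(J)\cap Z_u$ for each of these windows. Take a maximal subfamily whose values of $f$ are pairwise at least $\ell_u$ apart. Each of the $t$ intervals has length at most $\sigma u/L\le\ell_u$, so it lies within $2\ell_u$ of a selected value. The subfamily thus has at least
$$\frac{tu}{2L\sigma^4\cdot4\ell_u}=\frac{t}{8\sigma^{11}}>\frac{u'}{8\sigma^{12}u}=2^h$$
members. List $2^h$ of them in the order of their windows. The distances between consecutive ones sum to at most
$$2V(K)\le16\sigma^{13}2^hu/L\le2^huL^{-9/10}.$$
They form a $u$-chain in $Z_u$, a contradiction. This proves (EC.2).

Summing over $K$, the critical windows of length $u$ have total length at most
$$C|P|(\log L)^2/\sigma+2L\sigma^4(V_u-V_{u'}).$$
There are at most $b$ admissible scales. Since $\log(u'/u)\le2h$, the differences $V_u-V_{u'}$ sum to at most $4hw|P|$. The total is therefore at most
$$C|P|(\log L)^2\big(b/\sigma+\sigma^4h\big)\le C|P|b/\log L.\qquad∎$$

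### Detection

*Proof of Proposition 2.* Let $M$ be a power of two equal to a sufficiently large constant multiple of $n$, and let $W$ consist of the rounds $6M,\dots,6M+n-1$. Put $K=\lceil R/b\rceil$ and $\varepsilon=b/L$. Then $\varepsilon wK=\Theta(1/R)$, $wK\le1$ and $\varepsilon b\le2$.

**Step 1: marks.** Call a path of H *quiet* if at least half of the rounds of $W$ lie in fewer than $K$ exposed periods. Call it *restless* otherwise. One of the two types has probability at least $1/2$. We condition on that type, which costs a factor of two.

To each path we attach a set of *marks*. A mark $o$ has a round $t_o$, a site in $A(\{t_o\})$, a weight $\omega_o$ and a resolution $\operatorname{res}(o)$.

For a quiet path, each round $t$ that lies in fewer than $K$ exposed periods gives a mark at $x_t$, with weight one and resolution one.

For a restless path, *select* the exposed periods that are strictly contained in fewer than $K$ exposed periods. Each round lies in at most $K$ selected periods, and their total length is at least $Kn/2$. In a selected period $P$, we place $\lceil w|P|\rceil$ marks at nodes, each of weight $1/(wK)$ and resolution $|P|$. Writing $\rho=|P|/2^b$, we require the following:

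> (∗) In each window of length $\rho$, the marks of $P$ are at distinct nodes. In each window $J\subseteq P$ with $|J|\ge\rho$, either they are at distinct nodes or there are at most $|J|$ of them.

Such marks exist, because $\chi(J)$ marks with property (∗) can be placed in $J$ recursively. If $\chi(J)=D(J)$, use each visited node once. Otherwise $\chi(J)\le|J|$, and we keep $\chi(J)$ of the marks of the two halves. Property (∗) passes to subsets.

For both types, the total weight is at most $2n$. Moreover:

> (∗∗) In every window $J$, the marks of resolution at most $|J|$ have total weight at most $2|J|$.

**Step 2: the route.** Let $\omega(v)$ be the expected total weight at the site $v$. Take a tour of a spanning tree of the sites, and repeat each site $v$ another $\lceil\omega(v)\rceil$ times. This walk $\Omega_0$ has at most $5n$ entries.

Assign each mark $o$ to a uniformly random entry $y_o$ of $\Omega_0$ at its site. Every entry then receives expected weight at most one. Apply Proposition 4 to obtain $\Omega$, and Proposition 3, with independent randomness, to obtain $\Omega'$.

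For a scale $r\ge\operatorname{res}(o)$, define
$$\operatorname{risk}(o,r)=\max_y\ \mathbb P_{\Omega'}\big(r/8\le\operatorname{lag}(y_o,y)\le r\big).$$
The maximum is over the entries $y$ of $\Omega_0$ located in $A(\{t\})$ for some $t\in W$ with $|t-t_o|<2r$. We claim that
$$\mathbb E\sum_o\omega_o\sum_{r\ge\operatorname{res}(o)}\operatorname{risk}(o,r)\le CnR.\tag{EC.3}$$

Let $u=\sigma r$. We bound the risk by one in each of the following five cases.

1. The number $u$ is not an admissible scale for any period. This concerns $O\big(b+(L/b)(h+\log L)\big)=O(R)$ values of $r$.

In the remaining cases, let $J$ be the window of length $u$ containing $t_o$, and let $P\supset J$ be the period for which $u$ is admissible.

2. The round $t_o$ is within $2r$ of an end of $J$. By (∗∗), such marks have weight $O(n/\sigma)$ for each scale.
3. The period $P$ is exposed. For each mark, this concerns at most $Kb=O(R)$ scales.
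4. The period $P$ is not exposed and $J$ is critical. By Proposition 5 and (∗∗), the total weight is $O\big((L/b)\cdot nb/\log L\big)=O(nR)$.
5. The pair $(y_o,u)$ is one of those in Proposition 4(ii). The expected total weight is $O(nR)$.

Outside these cases, every relevant $y$ is within distance $\Delta=\operatorname{diam}J\le\sigma u/L$ of $y_o$. Suppose the exception in Proposition 3 applied. Then $\Delta>u/(L\sigma^4)$, and $y_o$ would be stalled at scale $u$, because $5\sigma^3\Delta\le\kappa_u$. Its site would lie in $A(J)\cap Z_u$, making $J$ critical, a contradiction. Hence $\operatorname{risk}(o,r)\le g(y_o,r)$. Since each entry has expected weight at most one, (EC.3) follows.

**Step 3: the schedule.** By the choice of $M$, the event $\mathcal G$ that $\Omega'$ has at most $M$ entries has probability at least $1/2$. On $\mathcal G$, pad $\Omega'$ to $M$ entries. All detection events below are understood to include $\mathcal G$.

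Choose $\xi$ uniformly in $\{0,\dots,8M-1\}$ and $\beta$ uniformly in $[4,5]$, independently. S reaches position $p$ of $\Omega'$ in round
$$s_p=\xi+\lfloor\beta p\rfloor,$$
and stays there until it is time to move on. This takes at most $13M$ rounds. Note that $4|p-p'|\le|s_p-s_{p'}|\le5|p-p'|$, and that $\mathbb P(s_p=t)=1/(8M)$ for $5M\le t<8M$.

For integer intervals $I,I'$ with $|I'|\le|I|$, we have
$$\mathbb P(s_p\in I,\ s_{p'}\in I')\le\frac{|I'|}{8M}\min\Big\{1,\frac{2|I|}{|p-p'|}\Big\}.\tag{EC.4}$$
Indeed, the two events confine $\beta(p-p')$ to an interval of length $2|I|$. Given $\beta$, the second event has probability at most $|I'|/(8M)$.

Let $p_o$ be the position of $y_o$ in $\Omega'$. For each type of path we define a count $Y$ of detection events, and use $\mathbb P(Y>0)\ge(\mathbb EY)^2/\mathbb EY^2$.

**Step 4: quiet paths.** Let $Y$ be the number of marks with $s_{p_o}=t_o$. Each of them yields detection by Lemma 1, and $\mathbb EY\ge c$.

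Consider two marks with $r\le|t_o-t_{o'}|<2r$. Both can count only if their lag lies in $[r/5,r/2]$. By (EC.4), this happens with probability at most $C\operatorname{risk}(o,r)/(nr)$. For given $o$ and $r$, there are at most $2r$ such marks $o'$. Thus (EC.3) gives $\mathbb EY^2\le CR$, and $\mathbb P(Y>0)\ge c/R$.

**Step 5: restless paths.** Consider the dyadic intervals of positions whose lengths have the form $\rho=|P|/2^b$ for a period $P$. *Flag* each of them independently with probability $\varepsilon$, and choose one of its positions uniformly and independently.

On a maximal flagged interval $[p,p+\rho)$, S advances one position per round to the chosen position. She waits there through round $s_p+3\rho-1$, and then rejoins the schedule. This is feasible because $s_{p+\rho}\ge s_p+4\rho$.

For a mark $o$, let $\rho_o=\operatorname{res}(o)/2^b$, and let $I_o$ be the dyadic interval of length $\rho_o$ that contains $p_o$. Let $\mathcal B_o$ be the event that

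- $I_o$ is a maximal flagged interval,
- its chosen position is $p_o$, and
- its first position is scheduled in $(t_o-3\rho_o,\ t_o-\rho_o]$.

By Lemma 1, $\mathcal B_o$ yields detection. There are at most $L/b=1/\varepsilon$ flag lengths, so $\mathbb P(\mathcal B_o)=\Theta(\varepsilon/n)$. There are $\Theta(wKn)$ marks. Hence $Y=\sum_o\mathbf 1_{\mathcal B_o}$ has mean $\Theta(\varepsilon wK)=\Theta(1/R)$.

For the second moment, fix $o$ and consider the marks $o'$ with $\operatorname{res}(o')\le\operatorname{res}(o)$. Write $\rho=\rho_o$, and let $r$ be the scale with $r\le\max\{\rho,|t_o-t_{o'}|\}<2r$.

If $I_o=I_{o'}$, both events require $p_o=p_{o'}$ and $|t_o-t_{o'}|\le2\rho$. By (∗), there are $O(1)$ such marks $o'$. These pairs contribute $O(\mathbb EY)$.

If $I_o\ne I_{o'}$, the flags and the chosen positions are independent. If both events occur, the scheduled rounds of the first positions of $I_o$ and $I_{o'}$ differ by $|t_o-t_{o'}|$, up to an error of $3\rho$. Given $\Omega'$, inequality (EC.4) therefore yields
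$$\mathbb P(\mathcal B_o\cap\mathcal B_{o'}\mid\Omega')\le\frac{C\varepsilon^2}{nr}.\tag{EC.5}$$
This probability is zero unless $|p_o-p_{o'}|\le Cr$. When $r\ge32\rho$, it is zero unless $r/8\le|p_o-p_{o'}|\le r$.

*Near pairs: $\rho\le r<\operatorname{res}(o)$.* For each such $r$, at most $Cr$ marks $o'$ have nonzero probability in (EC.5). Those of smaller resolution have $\operatorname{res}(o')\le\rho\le r$, so by (∗∗) there are at most $CwKr\le Cr$ of them. Those of equal resolution lie in five windows of length $r$. By (∗), each of these windows has at most $r$ such marks, or has them at distinct nodes and hence at distinct positions. In the second case, only $Cr$ of them satisfy $|p_o-p_{o'}|\le Cr$.

There are $b$ such scales, so the near pairs contribute at most $C\varepsilon^2b/n\le C\varepsilon/n$ for each $o$. Their total is $O(1/R)$.

*Far pairs: $r\ge\operatorname{res}(o)$.* By (∗∗), there are at most $CwKr$ marks $o'$ for each $r$. Since $r\ge32\rho$, each has joint probability at most $C\varepsilon^2\operatorname{risk}(o,r)/(nr)$. Using $\omega_o=1/(wK)$ and (EC.3), the far pairs contribute at most
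$$\frac{C(\varepsilon wK)^2}{n}\ \mathbb E\sum_o\omega_o\sum_{r\ge\operatorname{res}(o)}\operatorname{risk}(o,r)\le\frac CR.$$

Thus $\mathbb EY^2\le C/R$, and $\mathbb P(Y>0)\ge c/R$. ∎
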